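\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}
\title[Minimal embedding dimensions of periodic maps]{Minimal embedding dimensions of periodic maps of surfaces in terms of rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a periodic map $f$ of order $n$ on a closed oriented surface of genus $g$, let $D_g(f)$ be the least dimension of a sphere into which $f$ embeds smoothly and equivariantly. Wang, Wang and Wang computed $D_g(f)$ for $n\ge 3g$. We give a formula in terms of the rotation numbers of $f$. It is exact for $n>5g/2$, and this range is optimal for the formula. It is exact in every genus when $n$ is an odd prime power, and for almost all maps of any fixed large order. For every $f$ it is correct up to an additive error $O(\log\log n)$. When the action on the sphere is required to be orthogonal, we determine the least dimension for all $f$. It can be much larger than $D_g(f)$.
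\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let a finite group act smoothly on a closed manifold. By the theorem of Mostow \cite{Mos} and Palais \cite{Pal}, the manifold can be placed in a sphere so that the action extends orthogonally. We study the least dimension of such a sphere for cyclic groups acting on the closed oriented surface $\Sigma_g$ of genus $g>0$. All actions are smooth and orientation-preserving, and all embeddings are smooth.

\begin{definition}
Let $f$ be a periodic map of order $n>1$ on $\Sigma_g$, and let $G=\langle f\rangle$. The number $D_g(f)$ is the least $m$ such that $\Sigma_g$ embeds equivariantly into $S^m$ for some action of $G$ on $S^m$. The number $D^o_g(f)\ge D_g(f)$ is defined in the same way, using only actions through $SO(m+1)$.
\end{definition}

\begin{question}[{\cite[Question 1.3]{WWW}}]\label{que}
How can $D_g(f)$ be computed from $f$?
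\end{question}

Free maps have $D_g(f)=3$ \cite{Ni}, and all maps with $D_g(f)=3$ were classified in \cite{NWW}. C.~Wang, S.~Wang and Z.~Wang \cite{WWW} found $D_g(f)$ for $n\geq 3g$, where it is at most $6$, and constructed maps realizing each larger value. For orthogonal actions on Euclidean spaces, bounds and exact values for several families are given in \cite{Wz,WZ}. In particular, \cite[Theorem 2.6]{WZ} gives an embedding criterion for representations of dimension at least $5$ whose fixed spaces have codimension at least $3$.

To state the results, write $\ZZ_q$ for the subgroup of $G$ of order $q$, with generator $f^{n/q}$. Let the orbifold $\Sigma_g/f$ have type $(\bar g:n_1,\dots,n_l)$, that is, genus $\bar g$ and singular points of indices $n_i>1$. Choose $x_i\in\Sigma_g$ over the $i$-th singular point. Then $f^{n/n_i}$ rotates the tangent plane at $x_i$ by $2\pi r_i/n_i$, where the \emph{rotation number} $r_i$ is a unit modulo $n_i$.

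Let $\Pi$ be the set of primes dividing some $n_i$, and let $\omega=|\Pi|$. For $p\in\Pi$, let $I_p=\{i: p\mid n_i\}$, let $n_{i,p}$ be the largest power of $p$ dividing $n_i$, and let $q_p=\max_i n_{i,p}$. A list of integers is a \emph{$p$-cover} if every $r_i$ with $i\in I_p$ is congruent modulo $n_{i,p}$, up to sign, to one of them.

\begin{definition}\label{def:delta}
For $p\in \Pi$ define three numbers.

(1) $s_p$ is the number of distinct values of $n_{i,p}$, $i\in I_p$.

(2) $c_p=1$ if there are an integer $w$ and signs $\epsilon_i=\pm1$ with $w\equiv\epsilon_ir_i \pmod{n_{i,p}}$ for $i\in I_p$ and $\sum_{i\in I_p}\epsilon_i/n_i=0$. Otherwise $c_p$ is the least $c\ge2$ for which there is a $p$-cover of length $c$.

(3) Let $X_p\subset\Sigma_g$ be the fixed point set of $\ZZ_{q_p}$. The first applicable rule defines $d_p$. It is $0$ if $X_p$ consists of two fixed points of $f$; it is $1$ if all points of $X_p$ have the same stabilizer; it is $2$ if this holds after deleting at most two fixed points of $f$; and it is $3$ otherwise.

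Put
\[\delta_p=2c_p+2s_p+d_p-2,\qquad \delta(f)=\max\big(\{3\}\cup\{\delta_p: p\in\Pi\}\big).\]
Call $f$ \emph{exceptional} if $2\in\Pi$, $d_2=0$, $c_2\ge3$, and the rotation numbers $r,r'$ of the two fixed points satisfy $r'\equiv\pm r+q_2/2\pmod {q_2}$. This requires $8\mid n$.
\end{definition}

\begin{theorem}\label{main1}
We have $D_g(f)=\delta(f)$ in each of the following cases:
\begin{enumerate}
\item $n>5g/2$;
\item $n$ is a prime power and $f$ is not exceptional;
\item some $p\in\Pi$ has $d_p=3$ and $c_p+s_p\ge\max\{c_{p'},\omega\}+s_{p'}$ for all $p'\in\Pi$.
\end{enumerate}
\end{theorem}

Case (1) contains \cite[Theorem 1.4]{WWW}. Its values are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{The values of $D_g(f)$ for $n>5g/2$}\label{tab}
\begin{tabular}{|c|l|}
\hline $D_g(f)$ & Maps\\
\hline 3 & free maps; $(0:2,2,3,3)$\\
\hline 4 & $(0:n,n,n/2)$ with $r_1=r_2$, $n=4,6,8$\\
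\hline 5 & $(0:3,3,3)$\\
\hline 7 & $(0:3k,2k,6)$, $k=5,7,11,13$\\
\hline 8 & $(0:4k,2k,4)$, $k\ge5$ odd; $(0:48,16,6)$;\\
 & $(0:18,9,6)$ with $r_1\not\equiv r_2 \pmod 9$\\
\hline 6 & all others\\
\hline
\end{tabular}
\end{table}

Case (3) describes the typical map of a given order. Below, ``almost all'' refers to a proportion of the conjugacy classes of genus at most $g_0$ which tends to $1$ as $g_0\to\infty$, and $\varphi$ is Euler's function.

\begin{corollary}\label{cor}
Let $n=\prod p^{k_p}$ be sufficiently large and not a prime power. Then almost all maps of order $n$ satisfy
\[D_g(f)=\delta(f)=1+\max_{p\mid n}\big(\varphi(p^{k_p})+2k_p\big),\qquad D^o_g(f)>\varphi(n).\]
\end{corollary}

Let $\sigma$ be the least integer $\ge 2$ with $\binom{\sigma}{\lfloor\sigma/2\rfloor}\ge\omega$. It is asymptotic to $\log_2\omega$, and $\omega\le\log_2 n$.

\begin{theorem}\label{main2}
Every periodic map satisfies $\delta(f)-2\le D_g(f)\le\delta(f)+2\sigma+1$. If $f$ is not exceptional, then $D_g(f)\ge\delta(f)$.
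\end{theorem}

For orthogonal actions the answer needs no hypothesis on $f$. Call a list of integers $w_1,\dots,w_N$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] for each $i$, some $w_j\equiv\pm r_i\pmod{n_i}$;
\item[(A2)] $\gcd(n,w_1,\dots,w_N)=1$, and $\gcd(n,\{w_j:n_i\mid w_j\})=n_i$ for each $i$;
\item[(A3)] if $p\in\Pi$ and $w_j$ is the only entry not divisible by $p$, then there are signs $\epsilon_i$ with $w_j\equiv\epsilon_ir_i\pmod{n_i}$ for $i\in I_p$ and $\sum_{i\in I_p}\epsilon_i/n_i=0$.
\end{enumerate}
Let $N(f)$ be the least length of an admissible list. Let $\tau=0$ if $f$ has no fixed point, $\tau=1$ if it has one or two, and $\tau=2$ if it has more.

\begin{theorem}\label{main3}
Every periodic map satisfies $D^o_g(f)=\max\{3,\,2N(f)-1+\tau\}$. Moreover, $D_g(f)=D_g^o(f)$ whenever $D_g(f)\le4$.
\end{theorem}

In particular, this classifies the maps with $D_g(f)=4$. The next examples show that the range in Theorem~\ref{main1}(1) cannot be enlarged to $n\ge 5g/2$, that the error term $2\sigma+1$ is optimal up to $3$, and that nonlinear actions are needed already in Table~\ref{tab}.

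\begin{proposition}\label{sharp}
(1) Infinitely many maps with $n=5g/2$ have $\delta(f)=6$ and $D_g(f)=7$.

(2) For each $\omega\ge2$ there is a map with $D_g(f)\ge\delta(f)+2\sigma-2$.

(3) There is a map of order $42$ on $\Sigma_{16}$ with $D_{16}(f)=7$ and $D^o_{16}(f)\ge9$.
\end{proposition}

\begin{remark}
Question~\ref{que} is not completely settled here. For smooth actions and arbitrary $f$, we obtain only the bounds of Theorem~\ref{main2} and $D_g(f)\le D^o_g(f)$. The exceptional maps are set aside because a cyclic $2$-group can act on a sphere with two fixed points whose tangent representations differ \cite{CS}. We do not know whether $D_g(f)<\delta(f)$ ever occurs.
\end{remark}

{\bf About the proofs.} Section~\ref{sec:constr} gives the upper bounds. We first choose an action on the sphere and then find the surface by general position, as in \cite[Theorem 2.6]{WZ}. Fixed sets of codimension two, which are excluded there, produce the obstruction (A3). The nonlinear actions are built on boundaries of equivariant handlebodies. Such constructions, with tangent representations that agree only on Sylow subgroups, are classical in transformation groups \cite{EL,Ol,Paw}. We need one in a prescribed dimension, and we give it in full. Section~\ref{sec:proof} gives the lower bounds. The use of chains of fixed sets and of intersection numbers comes from \cite[Section 3]{WWW}. We combine it with a count of rotation numbers, and with the signature argument of Atiyah--Bott \cite{AB} and Sanchez \cite{Sa}.

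\section{Constructions of actions and equivariant embeddings}\label{sec:constr}

Let $\CC_w$ be the representation of $\ZZ_q$ in which $f^{n/q}$ rotates by $2\pi w/q$. Its restriction to a subgroup is again $\CC_w$. An orientation-preserving real representation is a sum of such planes and possibly a trivial line. The integers $w$, defined modulo $q$ and up to sign, are its \emph{weights}. We write $D(V)$ and $S(V)$ for the unit disk and sphere of $V$, and $V^P$ for the subspace fixed by $P$.

By Nielsen's theorem \cite{Ni}, $f$ is determined up to conjugacy by $n$, $\bar g$ and the pairs $(n_i,r_i)$. These data are subject only to
\begin{equation}\label{rel}
\sum_{i=1}^l \frac n{n_i}\,r_i^{-1}\equiv0\pmod n,
\end{equation}
where the inverse is taken modulo $n_i$, and to $n=\operatorname{lcm}(n_1,\dots,n_l)$ when $\bar g=0$. By \eqref{rel}, each $q_p$ divides at least two indices.

\subsection{Equivariant surfaces in a given sphere}

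Let $G$ act faithfully on $S^m$, and let $R$ be the set of points with trivial stabilizer. It is connected, since its complement has codimension at least two.

\begin{lemma}\label{embed}
Let $m\ge5$. Suppose that $y_1,\dots,y_l\in S^m$ lie in distinct orbits, that $y_i$ has stabilizer $\ZZ_{n_i}$, and that $\Delta_i$ is a small oriented $\ZZ_{n_i}$-invariant disk centered at $y_i$ with tangent plane $\CC_{r_i}$. If $\pi_1(R/G)$ is abelian and the loops $\gamma_i=\partial\Delta_i/\ZZ_{n_i}$ have sum zero in it, then $\Sigma_g$ embeds equivariantly into $S^m$. The last two conditions hold if $S^m\setminus R$ has codimension at least $4$.
\end{lemma}

\begin{proof}
Remove small invariant open disks about the orbits of the $x_i$, and let $B$ be the quotient of the rest of $\Sigma_g$. The two coverings give a homomorphism $H_1(B)\to G$ and a surjection $\pi_1(R/G)\to G$. Orient the $i$-th boundary curve of $B$ as the boundary of the removed disk. It has the same image in $G$ as $\gamma_i$. The group $H_1(B)$ is generated by these curves and $2\bar g$ further classes, with the single relation that the boundary curves have sum zero. So $H_1(B)\to G$ lifts to a homomorphism into $\pi_1(R/G)$ sending the $i$-th curve to $\gamma_i$.

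Realize this lift by a map $B\to R/G$ with boundary values $\gamma_i$. It is covered by an equivariant map. After replacing each $\Delta_i$ by a translate, the equivariant map extends by diffeomorphisms from the removed disks onto the disks in $G\Delta_i$. Since $m\ge5$, a small perturbation in $R/G$, fixed near the punctures, makes the quotient of the regular part of $\Sigma_g$ smoothly embedded. Lifting the perturbation gives the embedding.

If the codimension is at least $4$, then $R$ is simply connected. So $\pi_1(R/G)=G$, and $\sum\gamma_i=0$ by \eqref{rel}.
\end{proof}

\subsection{Orthogonal actions}

\begin{proposition}\label{linear}
If $w_1,\dots,w_N$ is admissible, then $D^o_g(f)\le\max\{3,2N-1+\tau\}$.
\end{proposition}

\begin{proof}
We may assume $N=N(f)$, so that no $w_j$ is divisible by $n$. Put $m=2N-1+\tau$ and $S^m=S(\CC_{w_1}\oplus\dots\oplus\CC_{w_N}\oplus\RR^\tau)$, with complex coordinates $z_j$.

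(i) Suppose $m\ge5$. By (A2) the action is faithful. If $n_i<n$, the points whose nonzero coordinates are exactly the $z_j$ with $n_i\mid w_j$ have stabilizer $\ZZ_{n_i}$ and form infinitely many orbits. The sphere $S(\RR^\tau)$ has enough points for the indices equal to $n$. So we can choose $y_i$ as in Lemma~\ref{embed}.

By (A1), choose $j(i)$ and $\epsilon_i$ with $w_{j(i)}\equiv\epsilon_ir_i\pmod{n_i}$. We can use the signs of (A3) for all primes at once. Indeed, if (A3) applies to a prime dividing $n_i$, then $j(i)$ is forced, and so is $\epsilon_i$ unless $n_i=2$. Since $z_{j(i)}(y_i)=0$, we can take $\Delta_i$ to be the geodesic disk in the $z_{j(i)}$-direction, oriented by $\epsilon_i$.

Let $J$ be the set of $j$ such that, for some prime $p\mid n$, $w_j$ is the only entry not divisible by $p$. Then $R$ is obtained from $\{z_j\neq0\text{ for all }j\in J\}$ by removing submanifolds of codimension at least $4$. So the winding numbers of these $z_j$ identify $\pi_1(R)$ with $\ZZ^J$. To a loop in $R/G$ assign its deck transformation and the changes of $\arg z_j/2\pi$ along a lift. This is an injective homomorphism $\pi_1(R/G)\to G\times\RR^J$, so $\pi_1(R/G)$ is abelian.

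The $G$-coordinate of $\sum\gamma_i$ is zero by \eqref{rel}. Let $j\in J$, with corresponding prime $p$. If $p\mid n_i$, then $j=j(i)$, and the $j$-th coordinate of $\gamma_i$ is $\epsilon_i/n_i$. If $p\nmid n_i$, then $z_j(y_i)\ne0$ and that coordinate is zero. Thus $\sum\gamma_i=0$ by (A3), and Lemma~\ref{embed} applies.

(ii) Suppose $m\le3$. By \cite{NWW} (see also \cite[Theorem 2.3]{WWe}), $f$ extends over $S^3$ if its singular points split into pairs with equal indices and opposite rotation numbers, and these pairs are either all alike or of two kinds with coprime indices. The extension can be taken orthogonal, because every finite smooth action on $S^3$ is conjugate to an orthogonal one \cite{DL}. If $N=1$, all indices equal $n$ by (A2). If $N=2$ and $\tau=0$, each index is one of the coprime numbers $\gcd(n,w_1)$, $\gcd(n,w_2)$. In both cases (A3) provides the pairing.

(iii) Suppose $m=4$, so that $N=2$ and $\tau=1$. By (A1) we may assume that $w_1$ is prime to $n$. By (A2) each index is $n$ or $b=\gcd(n,w_2)<n$. The index $b$ occurs, for otherwise \eqref{rel} gives two fixed points with opposite rotation numbers, and $N(f)=1$. Now (A3) gives $r_i\equiv\epsilon_iw_1$ for all $i$, and
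\[\sum_{n_i=n}\epsilon_i+\frac nb\sum_{n_i=b}\epsilon_i=0.\]
Hence there are exactly two fixed points.

If their signs are opposite, let $S=S(\CC_{w_1}\oplus\RR)$. If they are equal, then $n=2b$. In this case \cite[Proposition 2.6(b)]{WWW}, applied to the surface $\hat S_{2,n}$, gives an invariant surface $S\subset S^4$ of type $(0:n,n,b)$ for our group of rotations. It meets the $2$-sphere $\{z_1=0\}$ transversely, in its singular orbits, with intersection number zero. So its rotation numbers are $\pm(w_1,w_1,-w_1)$, and we orient it to match the fixed points of $f$.

In either case the remaining singular points of $f$ form pairs $(b,\pm w_1)$. For each pair choose a point with stabilizer $\ZZ_b$ off $S$, in a new orbit. Take a small $2$-sphere about it in the subspace $\CC_{w_1}\oplus\RR$ of its tangent space $\CC_{w_1}\oplus\RR^2$. In $R/G$, join the images of these spheres to $S/G$ by tubes respecting orientations, and add $\bar g$ small handles. The preimage is a connected invariant surface with the same data as $f$, and Nielsen's theorem finishes the proof.
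\end{proof}

\subsection{Nonlinear actions from handlebodies}

\begin{proposition}\label{nonlinear}
Let $V$ be a complex representation of $G$ of dimension $K\geq3$, in which the fixed space of each nontrivial element has complex codimension at least $2$. For each $i$ let $U_i$ be a complex representation of $H_i=\ZZ_{n_i}$ containing $\CC_0\oplus\CC_{r_i}$. Suppose that for each nontrivial Sylow subgroup $P$ of $H_i$:
\begin{enumerate}
\item[(a)] $U_i\cong V$ as real representations of $P$, and $\dim_\CC V^P\ge2$;
\item[(b)] $P$ is the stabilizer in $G$ of a vector of $V$, and the stabilizer in $H_i$ of a vector of $U_i$.
\end{enumerate}
Then $D_g(f)\le 2K-1$.
\end{proposition}

\begin{proof}
Put $m=2K-1$ and $U_i=U_i'\oplus\RR$. We build an action on $D^{m+1}$, starting from
\[W_0=D(V)\ \sqcup\ \bigsqcup_i G\times_{H_i}\big(S^1\times D(U_i')\big),\]
where $H_i$ acts trivially on $S^1$. A $j$-handle of type $P$ is $G\times_P(D^j\times D(E))$, where $E\oplus\RR^j\cong V$ as representations of $P$. It is \emph{free} if $P=1$.

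\emph{Step 1: handles of index $1$ and $2$.} For each pair $(i,P)$ as in the statement, use (a) and (b) to attach a $1$-handle of type $P$. It joins a point of $S(V)$ to a point of $S^1\times S(U_i')$, both with stabilizer $P$. Since $E$ has a trivial summand, we can make the resulting manifold $W_1$ oriented, with $G$ preserving the orientation.

Let $h$ generate $H_i$. Consider a $P$-fixed loop in $\partial W_1$ which starts in $S(V)$, runs over this $1$-handle, goes once around the factor $S^1$, and returns over the $h$-translate of the handle. The $P$-fixed sets in $S(V)$ and $S^1\times S(U_i')$ are connected manifolds of dimension at least $3$. By (b), their points with larger stabilizer form a set of codimension at least $2$. So we can choose these loops, one for each $(i,P)$, to consist of points with stabilizer exactly $P$ and to embed disjointly in $\partial W_1/G$.

The normal bundle of such a loop splits into $P$-isotypic parts. The parts of complex type are trivial. The part on which $P$ acts trivially is orientable, because $h$ preserves the orientations of $V^P$ and $U_i^P$. The part for the sign representation is then orientable, because $W_1$ is. Hence the bundle is equivariantly trivial, and we attach a $2$-handle of type $P$ along the loop. We also attach finitely many free $2$-handles to $W_1$ so as to kill its fundamental group. Call the result $W_2$.

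\emph{Step 2: $H_2(W_2)$ is a stably free $\ZZ G$-module.} For a subgroup $P$ of $H_i$, let $C_P$ be a circle on which $h$ rotates by $2\pi/[H_i:P]$, and let $C_P\to S^1$ be the quotient map by $H_i$. Let $X_i$ be the mapping cone of $\bigsqcup_P C_P\to S^1$, where $P$ runs over the nontrivial Sylow subgroups of $H_i$. Form $X$ from $\bigsqcup_i G\times_{H_i}X_i$ by identifying all cone points. The edges and $2$-cells in the cone on $C_P$ correspond to the handles attached for $(i,P)$. So collapsing the disk factors turns $W_2$ into a complex $X''$ obtained from $X$ by adding free $2$-cells.

Let $Y_i$ be the union, along the free circle $C_1$, of the mapping cylinders of the quotient maps $C_1\to C_P$. The maps $C_P\to S^1$ extend equivariantly to $Y_i$. We have $H_2(Y_i)=0$, and $H_1(Y_i)$ is generated by the classes $a_P=[C_P]$, subject to the relations that all $|P|a_P$ are equal. The orders $|P|$ are pairwise coprime, so $a_P\mapsto[H_i:P]$ is an isomorphism $H_1(Y_i)\to\ZZ$. Thus $Y_i\to S^1$ has an acyclic mapping cone. Using these cones in place of the $X_i$, we obtain an acyclic $3$-dimensional $G$-complex $X'$, formed from $X$ by adding finitely many free cells.

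Since $X'$ is acyclic, the inclusion of $C_*(X)$ extends to a $\ZZ G$-chain map $C_*(X'')\to C_*(X')$. The mapping cone of the induced map $C_*(X'',X)\to C_*(X',X)$ consists of finitely generated free modules in degrees $0$ to $3$. Its only homology is $H_2(X'')$, in degree $3$. Hence $H_2(W_2)$ is stably free. After adding free $2$-handles along small trivial loops, we may assume that it is free.

\emph{Step 3: framings.} Let $\mathcal C$ be the chain group generated by the $2$-handles. The module $A=\mathcal C/H_2(W_2)$ is free over $\ZZ$, so $\operatorname{Ext}^1_{\ZZ G}(A,\ZZ G)=\operatorname{Ext}^1_{\ZZ}(A,\ZZ)=0$. Therefore $H_2(W_2)$ is a $\ZZ G$-direct summand of $\mathcal C$. The second Stiefel--Whitney class, as a map $H_2(W_2)\to\ZZ/2$, thus extends to a $G$-invariant map $\mathcal C\to\ZZ/2$. On each orbit of $2$-handles where this extension is nonzero, twist the framing by one full rotation in a plane of $E^P$. Such a plane exists by (a). The chain complex is unchanged, and the Stiefel--Whitney class now vanishes on $H_2(W_2)$.

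\emph{Step 4: handles of index $3$.} The dual handles of $W_2$ have index at least $m-1\ge4$. So $\partial W_2$ is simply connected and $\pi_2(\partial W_2)\cong H_2(W_2)$. By the hypothesis on $V$ and (a), the points with nontrivial stabilizer have codimension at least $4$. Since $m\ge5$, a $\ZZ G$-basis of $H_2(W_2)$ is therefore represented by $2$-spheres in the free part of $\partial W_2$ which embed disjointly in the quotient. Their normal bundles are trivial by Step 3. Attach free $3$-handles along them. The result $W$ is contractible and has simply connected boundary. By the $h$-cobordism theorem \cite{Mi}, $\partial W$ is diffeomorphic to $S^m$.

For each $i$, the attaching regions miss some $H_i$-fixed point of $S^1\times S(U_i')$. This point of $\partial W$ has stabilizer $H_i$ and tangent space $U_i'\supset\CC_{r_i}$. Lemma~\ref{embed} now applies.
\end{proof}

\begin{proposition}\label{upper}
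Suppose $a,b\ge1$ and $\binom{a+b}a\ge\omega\ge1$. Then $D_g(f)\le2K-1$, where
\[K=a+\max_{p\in\Pi}\big(\max\{c_p,b+1\}+s_p\big).\]
\end{proposition}

\begin{proof}
Choose distinct $a$-element subsets $A_p\subset\{1,\dots,a+b\}$ for $p\in\Pi$. For each $p$ form a list of $K$ integers, consisting of $a+1$ copies of $q_p$, the other $s_p-1$ values of $n_{i,p}$ for $i\in I_p$, and a $p$-cover by $K-a-s_p$ integers prime to $p$. Number the positions $0,\dots,K-1$. Call an ordering of the list \emph{good} if $q_p$ occupies the positions $\{0\}\cup A_p$ and the other $b+1$ positions up to $a+b+1$ hold integers prime to $p$. Good orderings exist, and any entry prime to $p$ can be put in position $a+b+1$.

Choose a good ordering for each $p$. Let the $j$-th weight of $V$ be congruent, modulo the $p$-part of $n$, to the $j$-th entry of the list for $p$ if $p\in\Pi$, and to $1$ if $p\notin\Pi$. To define $U_i$, choose for each $p\mid n_i$ a good ordering whose entry in position $a+b+1$ is congruent to $\pm r_i$ modulo $n_{i,p}$, and change the sign of that entry if necessary. Combine these lists modulo the $n_{i,p}$ in the same way. Then $U_i$ contains $\CC_0\oplus\CC_{r_i}$.

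The codimension hypothesis of Proposition~\ref{nonlinear} holds since $b+1\ge2$, and (a) holds since $a+1\geq 2$. For (b), let $|P|=n_{i,p}$ and consider the weights of $V$, or of $U_i$, divisible by $|P|$. One of them comes from the entry $n_{i,p}$. For any other prime $p'$ dividing the order of the group, one of them is prime to $p'$: use a position in $A_p\setminus A_{p'}$ if $p'\in\Pi$, and position $0$ otherwise. So a general $P$-fixed vector has stabilizer $P$.
\end{proof}

\section{Lower bounds and proofs of the theorems}\label{sec:proof}

Until the end of Proposition~\ref{lower}, let $G$ act on $S^m$ with $\Sigma_g\subset S^m$ equivariantly embedded, so that $m\ge3$. Write $\Fix(\cdot)$ for fixed point sets in $S^m$. If $P\neq1$ is a $p$-subgroup and $F=\Fix(P)$ is nonempty, then $F$ has even codimension and is a mod $p$ homology sphere by Smith theory \cite{Bre}. So either $F$ is a pair of points, or it is a connected orientable rational homology sphere. In the second case the weights of $P$ are constant along $F$.

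\begin{lemma}\label{orient}
If $\dim F=0$, then $G$ fixes both points of $F$. Otherwise $G$ preserves the orientation of $F$.
\end{lemma}

\begin{proof}
The Lefschetz number of a periodic map equals the Euler characteristic of its fixed point set. For $h\in G$, the fixed point set of $h|_F$ is that of a generator of $\langle h,P\rangle$ on $S^m$. So $h|_F$ has Lefschetz number $1+(-1)^m=1+(-1)^{\dim F}$.
\end{proof}

\begin{lemma}\label{codim2}
Let $p\in\Pi$, and suppose that $F=\Fix(\ZZ_p)$ has codimension two. Orient its normal bundle. Then there is an integer $w$ such that the normal plane at each point of $F$ is $\CC_w$ as a representation of the stabilizer. Moreover, there are signs $\epsilon_i$ with $w\equiv\epsilon_ir_i\pmod{n_i}$ for $i\in I_p$ and $\sum_{i\in I_p}\epsilon_i/n_i=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{orient}, $G$ preserves the normal orientation. The equivariant Thom class therefore gives an element of $H^2_G(S^m;\ZZ)=H^2(BG;\ZZ)$, which is the Euler class of some $\CC_w$. Restricting to a point of $F$ and its stabilizer proves the first claim. The surface meets $F$ exactly in the orbits of the $x_i$, $i\in I_p$, and its tangent planes there are the normal planes of $F$. The intersection sign $\epsilon_i$ is constant on each orbit and satisfies $w\equiv\epsilon_ir_i$. The intersection number $\sum\epsilon_in/n_i$ is zero because $H_2(S^m)=0$.
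\end{proof}

The next lemma is a form of the argument in \cite{AB,Sa}.

\begin{lemma}\label{sign}
Suppose that $\Fix(\ZZ_q)$ consists of two points, with weights $u_j$ and $v_j$, none congruent to $q/2$. Then $\sum_j\psi(u_j)=\sum_j\psi(v_j)$ for every even primitive Dirichlet character $\psi$ modulo $q$.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.27]{AB}, the equivariant signature of an isometry with isolated fixed points is a sum of one term $\pm(\sqrt{-1})^{m/2}\prod_j\cot(\theta_j/2)$ for each fixed point, where the $\theta_j$ are the rotation angles. On a sphere it vanishes. Hence for every unit $t$ modulo $q$,
\[\sum_j\log|\cot(\pi u_jt/q)|=\sum_j\log|\cot(\pi v_jt/q)|.\]
For $\theta\notin\pi\ZZ$ we have $\log|\cot(\theta/2)|=2\sum_{k\ \mathrm{odd}}\cos(k\theta)/k$. For every integer $a$ we have $\sum_t\bar\psi(t)\cos(2\pi at/q)=\mathfrak g\psi(a)$, where $\mathfrak g\ne0$ is the Gauss sum of $\bar\psi$. Therefore
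\[\sum_t\bar\psi(t)\log|\cot(\pi ut/q)|=\mathfrak g\,(2-\psi(2))\,L(1,\psi)\,\psi(u)\]
for each weight $u$. Since $L(1,\psi)\ne0$, the lemma follows.
\end{proof}

\begin{proposition}\label{lower}
For each $p\in\Pi$ we have $m\ge\delta_p$, unless $p=2$ and $f$ is exceptional. In that case $m\geq\delta_2-2$.
\end{proposition}

\begin{proof}
Put $q=q_p$ and $F=\Fix(\ZZ_q)\supset X_p$. By Lemma~\ref{orient}, $G$ fixes $F$ if it is a pair of points, and acts on it by rotations if it is a circle or a $2$-sphere. Hence $\dim F\ge d_p$. The $s_p$ homology spheres $\Fix(\ZZ_{n_{i,p}})$, $i\in I_p$, are nested, and they are distinct since their intersections with $\Sigma_g$ are. So their dimensions increase in steps of at least two. If $2c$ is the codimension of $\Fix(\ZZ_p)$, we obtain
\[m\ge 2c+2(s_p-1)+d_p.\]
We are done if $c\ge c_p$, so assume $c<c_p$. Lemma~\ref{codim2} gives $c\ge2$. Thus $c_p\ge3$, $q\ge7$, and there is no $p$-cover of length $c$.

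At each point of $F$, exactly $c$ weights of $\ZZ_q$ are prime to $p$. If $\Fix(\ZZ_{n_{i,p}})$ is connected, one of them is congruent to $\pm r_i$ modulo $n_{i,p}$. This applies to all $i\in I_p$ with $n_{i,p}<q$, and to all $i\in I_p$ if $\dim F>0$. So $\dim F=0$, and we may write $F=X_p=\{x_1,x_2\}$, with $d_p=0$. The $c$ weights at $x_1$ account for every $r_i$ except $r_2$. Hence $\pm r_2$ is not a weight at $x_1$, $c_p=c+1$, and $m\ge\delta_p-2$. It remains to show that $p=2$ and $f$ is exceptional.

Suppose that no weight at $x_1$ or $x_2$ is $q/2$. For a unit $a$ modulo $q$, let $\nu(a)$ be the number of weights congruent to $\pm a$ at $x_2$, minus that number at $x_1$. The function $\nu$ is even, so by Lemma~\ref{sign} it is orthogonal to all primitive characters. It therefore depends only on $a$ modulo $q/p$. Since $\nu(r_2)>0$ and $\sum\nu(a)=0$, we have $q>p$, and $r_2+q/p$ is a weight at $x_2$. This weight differs from $\pm r_2$, since $q/p>2$. Replacing it by $r_1$ turns the $c$ weights at $x_2$ into a $p$-cover, a contradiction.

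So $p=2$ and some weight is $q/2$. Then $\Fix(\ZZ_{q/2})$ is connected, and some weight $u$ at $x_1$ satisfies $u\equiv\pm r_2+q/2\pmod q$. Unless $u\equiv\pm r_1\pmod q$, replacing $u$ by $r_2$ gives a $2$-cover of length $c$. Hence $f$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Free maps have $D_g(f)=3=\delta(f)$, so assume that $f$ is not free. We begin with the two shorter cases.

(2) Let $n$ be a power of $p$. Take a $p$-cover by $c_p$ integers prime to $p$, using the integer $w$ of Definition~\ref{def:delta} if $c_p=1$. Append the distinct indices smaller than $n$. This list is admissible. If $f$ has no fixed point, its length is $c_p+s_p$, with $\tau=0$ and $d_p=1$. Otherwise its length is $c_p+s_p-1$, with $\tau=d_p+1$. In both cases Proposition~\ref{linear} gives $D_g(f)\le\delta(f)$, and Proposition~\ref{lower} gives equality.

(3) Since $d_p=3$, we have $\omega\ge2$. The hypothesis gives $\delta(f)=\delta_p=2c_p+2s_p+1$. Apply Proposition~\ref{lower} to $p$, and Proposition~\ref{upper} with $a=1$ and $b=\omega-1$.

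(1) By the Riemann--Hurwitz formula, the hypothesis reads
\[2\bar g-2+\sum_i\Big(1-\frac1{n_i}\Big)+\frac2n<\frac45.\]
Since $l\ge2$, this forces $\bar g=0$, and then $l\ge3$ because $g>0$. Each prime power dividing $n$ divides at least two indices. As $n\ge3$, two indices are at least $3$, and hence $l\le4$.

Let $l=4$, so that $\sum1/n_i>6/5+2/n$. If two indices equal $2$, the other two are equal by \eqref{rel}, and the inequality leaves only $(0:2,2,3,3)$. Here the list $(2,3)$ is admissible, and $D_g(f)=3=\delta(f)$. Otherwise $\sum 1/n_i\le3/2$, so $n\ge7$, and a prime power $q\ge4$ divides two indices, say $n_3$ and $n_4$. Then $1/n_1+1/n_2>7/10$, so $\{n_1,n_2\}$ is $\{2,4\}$ or $\{2,3\}$. The first choice forces $n_3=n_4=4$ and $n=4$. In the second, $n_3$ or $n_4$ is divisible by both $3$ and $q$, so $\sum1/n_i\le\frac56+\frac14+\frac19<\frac65$. Both are impossible.

Let $l=3$. The numbers $k_i=n/n_i$ are pairwise coprime. Order them so that $k_1\le k_2\le k_3$, and write $n=k_0k_1k_2k_3$. Since $2g=n+2-k_1-k_2-k_3$, one of $k_1,k_2,k_3$ is even when $n$ is even, and the hypothesis becomes
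\begin{equation}\label{ineq}
5(k_1+k_2+k_3-2)>k_0k_1k_2k_3.
\end{equation}
Only the maps in (ii) below have exactly two fixed points, and for them $(r_1,r_2)$ is a $p$-cover for every $p$. So $f$ is not exceptional. By Proposition~\ref{lower}, it suffices to find $p$ with $D_g(f)\le\delta_p$.

(i) $k_3=1$. Then $n=3$ and $\delta_3=5$. The admissible list $(1,1)$ gives $D_g(f)\le5$.

(ii) $k_2=1<k_3$. The type is $(0:n,n,k_0)$ with $2\le k_0\le4$. All units modulo $k_0$ are $\pm1$, so $(r_1,r_2,k_0)$ is admissible and $D_g(f)\le6$. For the prime $p\mid k_0$, the pair $(s_p,d_p)$ is $(2,0)$ or $(1,2)$, so $\delta_p=2c_p+2$. This settles the case $c_p\ge2$. By its definition and \eqref{rel}, $c_p=1$ exactly when $k_3=2$ and $r_1=r_2$. Then $(r_1,k_0)$ is admissible, and $D_g(f)\le4=\delta_p$.

(iii) $k_1=1<k_2$ and $k_0=1$. Then $n=n_2n_3$ with coprime factors, and $\delta_p=6$ for all $p$. Let $w$ be congruent to $r_2$ modulo $n_2$ and to $0$ modulo $n_3$, and define $w'$ symmetrically. The admissible list $(r_1,w,w')$ gives $D_g(f)\le6$.

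(iv) $k_1=1<k_2$ and $k_0>1$. By \eqref{ineq} and the parity condition, $(k_0,k_2,k_3)$ is one of
\[(2,2,k)\text{ with $k\ge3$ odd},\qquad(2,3,4),\qquad(2,3,8),\qquad(3,2,3).\]
For $p=k_0$ we have $s_p=d_p=2$, so $\delta_p=2c_p+4$. After changing the generator of $G$, assume $r_1=1$. Since $n_3$ is $4$ or $6$, we have $r_3=\pm1$. If $w\equiv r_2\pmod{n_2}$ is prime to $n$, then $(1,w,n_2,n_3)$ is admissible and $D_g(f)\le8$. This settles the case $c_p\ge2$.

The equality $c_p=1$ requires $k_3=k_2+1$, so suppose that this holds. If $r_3=-1$, then \eqref{rel} gives $r_2=1$. So $c_p=1$, the list $(1,n_2,n_3)$ is admissible, and $D_g(f)\le6=\delta_p$. If $r_3=1$, then \eqref{rel} gives $k_2=2$ and $r_2^{-1}\equiv-2\pmod{n_2}$. This happens only for $(0:18,9,6)$, and then $c_3=2$.

(v) $k_1>1$. The ratio $(k_1+k_2+k_3-2)/(k_1k_2k_3)$ decreases in each variable, and it is less than $1/5$ at $(2,5,7)$ and $(3,4,5)$. So \eqref{ineq} leaves $k_0=1$ and $(k_1,k_2,k_3)=(2,3,k)$ with $k=5,7,11,13$. Thus $n$ is a product of three primes, each dividing two different indices, and $\delta_p=7$ for all $p$.

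Let $u_p,v_p$ be the residues modulo $p$ of the two $r_i$ with $i\in I_p$. Give $V$ one weight congruent to $u_p$ modulo every $p$. For each $p$, give it a further weight congruent to $v_p$ modulo $p$ and to $0$ modulo $n/p$. Give $U_i$ the weights $0$ and $r_i$. For each of the two primes $p\mid n_i$, give it a further weight congruent to $u_p+v_p-r_i$ modulo $p$ and to $0$ modulo $n_i/p$. All restrictions to $\ZZ_p$ have weights $u_p,v_p,0,0$, and a general $\ZZ_p$-fixed vector has stabilizer $\ZZ_p$. Proposition~\ref{nonlinear} gives $D_g(f)\le7$.

These cases also give Table~\ref{tab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $f$ is not free. The lower bounds are given by Proposition~\ref{lower}. In Proposition~\ref{upper} take $a=\lfloor\sigma/2\rfloor$ and $b=\sigma-a$. Then $K\le\sigma+\max_p(c_p+s_p)\le\sigma+1+\delta(f)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
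The upper bound is Proposition~\ref{linear}. Conversely, let $\Sigma_g$ embed equivariantly in $S(\CC_{w_1}\oplus\dots\oplus\CC_{w_N}\oplus\RR^t)$, where no $w_j$ is divisible by $n$. The fixed points of $f$ lie in $S(\RR^t)$, so $t\ge\tau$. The tangent planes at the $x_i$ give (A1). Faithfulness and the existence of a point with stabilizer $\ZZ_{n_i}$ give (A2). Lemma~\ref{codim2} gives (A3). Hence $N\ge N(f)$, which proves the formula.

If $D_g(f)=3$, then $D^o_g(f)=3$ by \cite{DL}. Suppose that $\Sigma_g$ embeds equivariantly in $S^4$. We must show $D^o_g(f)\le4$. By the Lefschetz theorem $G$ fixes a point $z$. Its weights satisfy $\gcd(n,w_1,w_2)=1$. For a prime $p\mid n$, the set $\Fix(\ZZ_p)$ is a $2$-sphere through $z$ if $p\mid w_1w_2$, and a pair of $G$-fixed points otherwise.

If no $2$-sphere occurs, then $l\le2$ and all indices equal $n$, so $N(f)=1$ by \eqref{rel}. Otherwise each $x_i$ lies on one of these spheres. As $G$ acts on it by rotations, $n_i$ is $n$, $\gcd(n,w_1)$ or $\gcd(n,w_2)$. So $(w_1,w_2)$ satisfies (A2), and it satisfies (A1) and (A3) by Lemma~\ref{codim2}. If $n$ divides one of the weights, then $N(f)=1$. If not, $G$ has only two fixed points, so $N(f)\le2$ and $\tau\le1$. In all cases $D_g^o(f)\le4$.
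\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Record a conjugacy class by $\bar g$ and the multiplicities of all possible pairs $(n_i,r_i)$. Outside the hyperplane $\bar g=0$, the vectors that occur are the nonnegative vectors in the finite index sublattice \eqref{rel}. The genus is an affine function of the vector with positive coefficients. So for almost all maps every multiplicity is at least $3$.

For such a map, $\Pi$ contains all primes dividing $n$. We have $s_p=k_p$, $d_p=3$ and $c_p\ge\varphi(p^{k_p})/2\geq p^{k_p}/4$. Moreover $c_p=\varphi(p^{k_p})/2$ unless $p^{k_p}\le4$, in which case $c_p+s_p\le4$. Also $N(f)\ge\varphi(n)/2$ and $\tau=2$, so $D^o_g(f)>\varphi(n)$.

It remains to check the hypothesis of Theorem~\ref{main1}(3) for a prime attaining $\mu=\max_p(c_p+s_p)$. If it fails, some $p$ has $c_p<\omega$ and $\mu<\omega+k_p$. Then $k_p<2+\log_2\omega$, so every prime power dividing $n$ is less than $4(\omega+2+\log_2\omega)$. Since the primes have density zero, this bounds $\omega$, and then $n$.
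\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(1) Let $k\equiv1\pmod5$ be prime and let $n=5k$. Take the type $(0:n,n,5)$ with $r_1=1$, $r_3=2$, and $r_2$ congruent to $1$ modulo $5$ and to $-1$ modulo $k$. Then \eqref{rel} holds, $g=2k$, $\delta_5=6$ and $\delta_k=2$. Propositions~\ref{lower} and~\ref{upper}, with $a=b=1$, give $6\le D_g(f)\le7$.

Suppose that $f$ embeds into $S^6$. Then $\Fix(\ZZ_5)$ is connected and has normal weights $1$ and $2$. So it is a $2$-sphere, which $f$ rotates nontrivially about $x_1$ and $x_2$. The weights of $G$ at its two fixed points are therefore $1,u,v$ and $r_2,u',v$, with $u\equiv u'\equiv2\pmod 5$. Let $\psi=\psi_5\psi_k$ be a product of odd characters modulo $5$ and $k$. Lemma~\ref{sign} gives $1+\psi(u)=-1+\psi(u')$, so $\psi(u)=-1$. But replacing $\psi_5$ by $\bar\psi_5$ changes the sign of $\psi(u)$, a contradiction.

(2) Let $n$ be a product of $\omega$ distinct odd primes. Take $\bar g=0$, the two pairs $(n,\pm1)$, and the two pairs $(p,\pm1)$ for each prime $p\mid n$. Then $\delta(f)=4$. Given an equivariant embedding into $S^m$, list the $\lfloor m/2\rfloor$ weights $w_j$ at a fixed point of $f$, and put $A_p=\{j:p\mid w_j\}$. If $A_p\subset A_{p'}$ with $p\ne p'$, then $\ZZ_{p'}$ acts trivially on the connected manifold $\Fix(\ZZ_p)$. This is impossible, as that manifold contains a point with stabilizer $\ZZ_p$. So the $A_p$ form an antichain. One weight is $1$, and its position lies in no $A_p$. Sperner's theorem gives $\lfloor m/2\rfloor-1\ge\sigma$.

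(3) Take a map of type $(0:21,14,6)$, which has $D_{16}(f)=7$ by Table~\ref{tab}. By (A2), an admissible list has three different entries which are nonzero modulo $42$ and divisible by $21$, $14$ and $6$ respectively. None of them is prime to any index. By \eqref{rel}, $r_1\not\equiv\pm r_2\pmod7$, so (A1) requires two further entries. Hence $N(f)\ge5$ and $D^o_{16}(f)\ge9$.
\end{proof}

\end{document}
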